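\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Kos}{Kos}
\newcommand{\RHom}{\mathbf{R}\!\Hom}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\Lotimes}{\otimes^{\mathbf{L}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fm}{\mathfrak{m}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{intersection}{Intersection Theorem}
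\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title{Derived McKay correspondence via a depth count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Logvinenko says that a family of $G$-constellations on a proper birational model $Y$ of $\CC^n/G$ induces an equivalence $D(Y)\xrightarrow{\sim}D^G(\CC^n)$, provided that its members fail to be orthogonal only in high codimension. We give a short proof. It tests the adjunction on one object, the skew group algebra, and combines the Intersection Theorem with an elementary estimate of depth. It uses no Kodaira--Spencer maps, no spanning classes and no duality on $Y$. The variety $Y$ is not assumed to be quasi-projective, normal or Cohen--Macaulay.
\end{abstract}

\section{Introduction}

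For a finite subgroup $G$ of $\SL_2(\CC)$, McKay \cite{McK80} matched the nontrivial irreducible representations of $G$ with the exceptional curves on the minimal resolution of $\CC^2/G$. Gonzalez-Sprinberg and Verdier \cite{GSV83} explained this by an isomorphism in $K$-theory. Reid \cite{Rei97} conjectured that for a finite $G\subset\SL_n(\CC)$ and a crepant resolution $Y$ of $\CC^n/G$ there is an equivalence
\[
D(Y)\xrightarrow{\ \sim\ }D^G(\CC^n)
\]
between the bounded derived categories of coherent sheaves on $Y$ and of coherent $G$-sheaves on $\CC^n$. For the $G$-Hilbert scheme this was proved in \cite{KV00} when $n=2$ and in \cite{BKR01} when $n=3$. Logvinenko \cite{Log08} gave a criterion in which $Y$ need not be given as a moduli space, and applied it to a non-projective resolution. His criterion is the subject of this paper.

We recall his terminology. A \emph{$G$-constellation} is a coherent $G$-sheaf on $\CC^n$ whose sections form the regular representation of $G$. A \emph{gnat-family} on $Y$ is a $Y$-flat coherent $G$-sheaf $\cF$ on $Y\times\CC^n$ whose fibre $\cF_{|y}$ at each closed point $y$ is a $G$-constellation supported on one orbit. Sending $y$ to this orbit gives the \emph{Hilbert--Chow morphism} $\pi\colon Y\to\CC^n/G$. With $p_Y$ and $p_{\CC^n}$ the two projections and $G$ acting trivially on $Y$ and its sheaves, the integral transform defined by $\cF$ is
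\[
\Phi(-)=\mathbf{R}p_{\CC^n*}\bigl(\cF\Lotimes p_Y^*(-)\bigr).
\]
Let $N_k\subset Y\times Y$ be the closure of the set of pairs $(y_1,y_2)$ of distinct closed points with $G\text{-}\Ext^k_{\CC^n}(\cF_{|y_1},\cF_{|y_2})\neq0$.

\begin{theorem}[\cite{Log08}, Theorem 1]\label{thm-main}
Let $G\subset\SL_n(\CC)$ be finite, and let $\cF$ be a gnat-family on an irreducible separated $\CC$-scheme $Y$ of finite type. Suppose that $\pi\colon Y\to\CC^n/G$ is proper and birational and that
\begin{equation}\label{eqn-hypothesis}
\codim_{Y\times Y}N_k\geq n+1-2k\qquad\text{for }0\leq k<(n+1)/2.
\end{equation}
Then $\Phi\colon D(Y)\to D^G(\CC^n)$ is an equivalence.
\end{theorem}

As usual, a birational morphism is understood to have a reduced source. This convention loses no case in which the conclusion holds, and without it the statement is false: see the Remark at the end of Section \ref{subsection-main}.

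The argument in \cite{Log08} follows \cite{BO95} and \cite{BKR01}. It constructs a left adjoint $\Psi$ of $\Phi$ by compactification and duality for pro-coherent sheaves. It then shows that the kernel of $\Psi\Phi$ is a sheaf on the diagonal $\Delta$, using a refinement of the Intersection Theorem developed for the purpose. It identifies this sheaf with $\cO_\Delta$ by means of Kodaira--Spencer maps, and concludes with Serre functors and the equivalence criterion of \cite{Bri99}.

Of all this we keep only the dimension count which confines the kernel to $\Delta$. Let $A=\CC[x_1,\dots,x_n]\rtimes G$ and let $C$ be the cone of the unit $A\to\Phi\Psi A$. Then $\Psi C$ is a complex of vector bundles on $Y$ which is generically exact. Suppose that $Z$ is a component of its support. By the Intersection Theorem, the fibre of $\Psi C$ at a closed point $y\in Z$ has cohomology in two degrees at least $n-\dim Z$ apart. On the other hand, we show that any two such degrees are at most $n-\depth\cO_{Y,y}$ apart. These bounds contradict each other, because $\depth\cO_{Y,y}>\dim Z$ at a general point of $Z$. So $\Psi C=0$, and the theorem follows in a few lines. The proof also gives directly:

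\begin{corollary}\label{cor-tilting}
In the situation of Theorem \ref{thm-main}, $Y$ is smooth, and the vector bundle $\cE=p_{Y*}\cF$ satisfies $\End_Y(\cE)=A$ and $\Ext_Y^i(\cE,\cE)=0$ for $i>0$.
\end{corollary}

Several ingredients come from earlier work. The dimension count (Step 1 below) is the idea of \cite{BKR01} in the form given to it in \cite{Log08}. The description of $\Phi$ and $\Psi$ as a Hom and a tensor product is that of Van den Bergh \cite[\S6.3]{VdB04}, and the Koszul complex on $Y\times Y$ is that of Ito and Nakajima \cite{IN00}. The splitting in Step 4 is the mechanism behind \cite[Theorem 3.3]{Bri99}, applied here to one object. The closest precedent for the central step is \cite[Theorem 3.8]{HLS09}, which treats projective Cohen--Macaulay schemes. There Kodaira--Spencer maps are avoided by pushing the kernel down to one factor, where it becomes a vector bundle whose rank can be read off at one point. The criterion of \cite{San09} for varieties which are not Cohen--Macaulay assumes that every fibre is simple, which we do not know in advance. What we add is the depth count above (Step 3), which needs only that $Y$ is reduced.

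This step also removes a difficulty that arises in \cite{Log08} when $Y$ is not known to be smooth. Theorem 2 of that paper (in the arXiv numbering) bounds the Tor-amplitude of a complex below by the codimension of its support plus its cohomological amplitude. The bound fails for the Koszul complex on a system of parameters of a local ring which is not Cohen--Macaulay. Moreover, Step 4 of the proof there takes $\cO_\Delta$ to have Tor-amplitude $n$, which amounts to smoothness of $Y$.

We use no result of \cite{Log08}. Our one deep input is the Intersection Theorem in its basic form, on which \cite{BKR01} and \cite{Log08} also rely. Section \ref{section-depth} contains the commutative algebra and Section \ref{section-mckay} the proof.

\section{Amplitude and depth}\label{section-depth}

A \emph{variety} is an integral separated $\CC$-scheme of finite type. Complexes are indexed cohomologically, and the support of a complex is that of its cohomology sheaves. For a complex $K$ on a variety and a point $x$, we write $K|_x$ for the derived fibre $K_x\Lotimes_{\cO_x}\mathbf{k}(x)$. The three lemmas of this section are standard, and we include their short proofs.

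\begin{intersection}[\cite{Rob98}, Theorem 6.2.2]
Let $0\to F^a\to\dots\to F^b\to0$ be a complex of finite free modules over a noetherian local ring $\cO$. If its cohomology is nonzero and of finite length, then $b-a\geq\dim\cO$.
\end{intersection}

\begin{lemma}\label{lemma-amplitude}
Let $K$ be a bounded complex of vector bundles on a variety, and let $Z$ be an irreducible component of $\Supp K$. There are integers $a,b$ with $b-a\geq\codim Z$ such that $H^a(K|_x)\neq0$ and $H^b(K|_x)\neq0$ for every $x\in Z$.
\end{lemma}

\begin{proof}
Let $\zeta$ be the generic point of $Z$. Replace $K_\zeta$ by a minimal free complex, and let $a\leq b$ be the extreme degrees of its nonzero terms. Its cohomology is nonzero and of finite length, so $b-a\geq\dim\cO_\zeta=\codim Z$. By minimality $H^a(K|_\zeta)$ and $H^b(K|_\zeta)$ are nonzero. Upper semicontinuity extends this to all of $Z$.
\end{proof}

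The next lemma is a form of the acyclicity lemma of \cite{PS73}.

\begin{lemma}\label{lemma-acyclicity}
Let $F$ be a complex of finite free modules in degrees $-n,\dots,0$ over a noetherian local ring $(\cO,\fm)$. If its cohomology has finite length, then $H^i(F)=0$ for $i<\depth\cO-n$.
\end{lemma}

\begin{proof}
We have $\RG_\fm(F)\simeq F$, so there is a spectral sequence $E_1^{p,q}=H^q_\fm(F^p)\Rightarrow H^{p+q}(F)$. Its terms vanish unless $p\geq-n$ and $q\geq\depth\cO$.
\end{proof}

\begin{lemma}\label{lemma-depth}
Let $Y$ be a variety and $Z\subsetneq Y$ an irreducible closed subset. Then $\depth\cO_{Y,y}>\dim Z$ for a general closed point $y\in Z$.
\end{lemma}

\begin{proof}
We may assume that $Y$ is closed in $\mathbb{A}^m$. Let $\zeta$ be the generic point of $Z$. The ring $\cO_{Y,\zeta}$ is a domain and not a field, so it has positive depth. By the Auslander--Buchsbaum formula, its projective dimension over $\cO_{\mathbb{A}^m,\zeta}$ is less than $m-\dim Z$. The same bound on the projective dimension of $\cO_Y$ holds on a neighbourhood of $\zeta$. At a closed point $y\in Z$ of that neighbourhood, the formula gives $\depth\cO_{Y,y}>m-(m-\dim Z)$.
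\end{proof}

\section{Derived McKay correspondence}\label{section-mckay}

Put $S=\CC[x_1,\dots,x_n]$, $R=S^G$ and $A=S\rtimes G$. Taking global sections identifies $D^G(\CC^n)$ with the bounded derived category $D(A)$ of finitely generated left $A$-modules, and $G\text{-}\Ext_{\CC^n}$ with $\Ext_A$.

\subsection{The skew group algebra}

Averaging over $G$ shows that an $A$-module is projective if and only if it is projective over $S$. So every object of $D(A)$ is represented by a bounded complex of finitely generated projective modules.

Let $L\subset S$ be the space of linear forms. A left $A$-module $M$ has a functorial projective resolution $S\otimes_\CC\Lambda^\bullet L\otimes_\CC M$, the Koszul complex of the operators $x_i\otimes1-1\otimes x_i$ on $S\otimes_\CC M$. Here $S$ acts on the first factor and $G$ acts diagonally. Thus, for a right $A$-module $M'$, the product $M'\Lotimes_AM$ is computed by a complex $\Kos(M',M)$ with terms
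\begin{equation}\label{eqn-koszul}
\Kos^{-k}(M',M)=M'\otimes_{\CC G}(\Lambda^kL\otimes_\CC M),\qquad 0\leq k\leq n.
\end{equation}
Each term is naturally a direct summand of $M'\otimes_\CC\Lambda^kL\otimes_\CC M$.

The assumption $G\subset\SL_n(\CC)$ enters only through the following well-known duality.

\begin{lemma}\label{lemma-duality}
Let $M_1,M_2\in D(A)$.
\begin{enumerate}
\item[(i)] If $\RHom_A(M_1,M_2)=0$, then $\RHom_A(M_2,M_1)=0$.
\item[(ii)] If $M_1,M_2$ are modules of finite length and $\Ext_A^k(M_1,M_2)\neq0$, then $\Ext_A^{n-k}(M_2,M_1)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R_0\subset R$ be a Noether normalisation. Then $S$ is finite and projective over the polynomial ring $R_0$. The trace on $n$-forms gives a canonical, hence $G$-equivariant, isomorphism $\Omega^n_S\simeq\Hom_{R_0}(S,\Omega^n_{R_0})$. Since $dx_1\wedge\dots\wedge dx_n$ is invariant, $S\simeq\Hom_{R_0}(S,R_0)$ as $A$-modules. Represent $M_1$ and $M_2$ by bounded complexes of finitely generated projectives. Then, equivariantly,
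\begin{align*}
\Hom_S(M_2,M_1)&\simeq\Hom_S(\Hom_S(M_1,M_2),S)\\
&\simeq\Hom_{R_0}(\Hom_S(M_1,M_2),R_0).
\end{align*}
Taking invariants gives
\[
\RHom_A(M_2,M_1)\simeq\RHom_{R_0}(\RHom_A(M_1,M_2),R_0).
\]
This proves (i). It also proves (ii), because for a nonzero $R_0$-module $T$ of finite length, $\Ext^j_{R_0}(T,R_0)$ is nonzero exactly when $j=n$.
\end{proof}

\subsection{Gnat-families as vector bundles}

Let $Y$ and $\cF$ be as in Theorem \ref{thm-main}, so that $Y$ is a variety of dimension $n$. As a set, $\Supp\cF$ lies in $Y\times_{\CC^n/G}\CC^n$. It is therefore finite over $Y$ and proper over $\CC^n$. By finiteness and flatness, $\cE=p_{Y*}\cF$ is a vector bundle of rank $|G|$. It carries a left action of $A$, and its fibre at a closed point $y$ is the $A$-module $E_y=\Gamma(\cF_{|y})$. The dual bundle $\cE^\vee$ carries a right action. By the projection formula,
\[
\Phi K=\RG(Y,\cE\otimes K)=\RHom_Y(\cE^\vee,K).
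\]
For $K\in D(Y)$ this complex is bounded, and its cohomology is finitely generated because $\Supp\cF$ is proper over $\CC^n$. By the tensor--Hom adjunction, $\Phi\colon D(Y)\to D(A)$ has the left adjoint
\[
\Psi M=\cE^\vee\Lotimes_AM.
\]
We have $\Psi A=\cE^\vee$, and every $\Psi M$ is represented by a bounded complex of vector bundles.

The construction \eqref{eqn-koszul} applies equally to two vector bundles with $A$-actions, tensored over the structure sheaf, and it commutes with pullback. With $p_1,p_2\colon Y\times Y\to Y$ the projections and $y$ a closed point, put
\[
Q=\Kos(p_1^*\cE^\vee,p_2^*\cE),\qquad P_y=Q|_{\{y\}\times Y}.
\]
These are complexes of vector bundles in degrees $-n,\dots,0$, on $Y\times Y$ and on $Y$ respectively.

\begin{lemma}\label{lemma-fibres}
For closed points $y,z\in Y$ and for $K\in D(Y)$ we have
\begin{align}
H^{-k}(Q|_{(y,z)})^\vee&\simeq\Ext_A^k(E_z,E_y),\label{eqn-ext}\\
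(\Psi\Phi K)|_y&\simeq\RG(Y,P_y\otimes K).\label{eqn-fibre}
\end{align}
\end{lemma}

\begin{proof}
The complex $Q|_{(y,z)}$ computes $E_y^\vee\Lotimes_AE_z$, whose $\CC$-linear dual is $\RHom_A(E_z,E_y)$. This gives \eqref{eqn-ext}. For \eqref{eqn-fibre}, represent $K$ by a bounded complex of coherent sheaves and compute $\RG$ by the \v{C}ech complex $\check{\mathcal{C}}$ of a finite affine cover. Then
\[
(\Psi\Phi K)|_y\simeq E_y^\vee\Lotimes_A\Phi K
\simeq\Kos\bigl(E_y^\vee,\check{\mathcal{C}}(\cE\otimes K)\bigr)
\simeq\check{\mathcal{C}}(P_y\otimes K),
\]
where the last isomorphism holds term by term.
\end{proof}

\subsection{Main results}\label{subsection-main}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Put $B=\Phi\Psi A=\RG(Y,\cE\otimes\cE^\vee)$. The unit $\eta\colon A\to B$ is given by the action of $A$ on $\cE$. Complete it to a triangle in $D(A)$:
\begin{equation}\label{eqn-triangle}
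A\xrightarrow{\ \eta\ }B\longrightarrow C\longrightarrow A[1].
\end{equation}

\medskip
\emph{Step 1: The complex $Q$ is exact away from $\Delta$. Hence $P_y$ is exact away from $y$.}

Suppose that a component $Z$ of $\Supp Q$ is not contained in $\Delta$. By Lemma \ref{lemma-amplitude} and \eqref{eqn-ext}, there are $0\leq k\leq l\leq n$ with $l-k\geq\codim Z$ such that $\Ext_A^k(E_z,E_y)$ and $\Ext_A^l(E_z,E_y)$ are nonzero for all closed points $(y,z)\in Z$. The closed points of $Z\setminus\Delta$ are dense in $Z$. So the transpose of $Z$ lies in $N_k$, and $Z$ lies in $N_{n-l}$ by Lemma \ref{lemma-duality}(ii). The inequality in \eqref{eqn-hypothesis} holds trivially for indices at least $(n+1)/2$, so it applies to both sets:
\[
2\codim Z\geq(n+1-2k)+(n+1-2(n-l))=2(l-k)+2.
\]
This contradicts $l-k\geq\codim Z$. The claim about $P_y$ follows because a bounded exact complex of vector bundles stays exact under pullback.

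\medskip
\emph{Step 2: The localisation $C_f$ vanishes for some nonzero $f\in R$, and $\Supp\Psi C\neq Y$.}

Choose $f$ so that $G$ acts freely on $\Spec S_f$ and $\pi$ is an isomorphism over $\Spec R_f$. Put $U=\pi^{-1}(\Spec R_f)$. For a closed point $y\in U$, the module $E_y$ is a sum of $|G|$ lines, one at each point of the free orbit $\pi(y)$. The ring $S$ acts on them by evaluation at these points, and $G$ permutes them transitively. Hence $A\to\End_\CC(E_y)$ is surjective, and each $h\in R$ acts on $E_y$ by the scalar $h(\pi(y))$.

Since $Y$ is reduced and $U$ is dense, $h$ acts on all of $\cE$ as multiplication by $\pi^*h$. As $U$ is affine, $\eta_f$ is therefore the action map $A_f\to\End_U(\cE|_U)$. Its source and target are projective $R_f$-modules of rank $|G|^2$, and it is surjective on every closed fibre. So it is an isomorphism and $C_f=0$. Finally, $f$ acts invertibly on $\cE^\vee|_U$, so $(\Psi C)|_U\simeq\cE^\vee|_U\Lotimes_{A_f}C_f=0$.

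\medskip
\emph{Step 3: We have $\Psi C=0$, and each $P_y$ is a resolution of the skyscraper sheaf $\mathbf{k}(y)$.}

Apply $\Psi$ to \eqref{eqn-triangle}. The counit is a left inverse of $\Psi\eta$, so
\[
\Psi\Phi(\cE^\vee)=\Psi B\simeq\cE^\vee\oplus\Psi C.
\]
Take the fibre at a closed point $y$ and use \eqref{eqn-fibre}:
\[
\RG(Y,P_y\otimes\cE^\vee)\simeq E_y^\vee\oplus(\Psi C)|_y.
\]
By Step 1 the cohomology sheaves of $P_y$ are supported at $y$. Counting dimensions in degree $i$ therefore gives
\begin{equation}\label{eqn-count}
|G|\cdot\length\cH^i(P_y)=|G|\cdot\delta_{i,0}+\dim_\CC H^i\bigl((\Psi C)|_y\bigr).
\end{equation}
Lemma \ref{lemma-acyclicity}, applied to the stalk of $P_y$ at $y$, now shows that $(\Psi C)|_y$ has cohomology only in degrees $i$ with
\[
\depth\cO_{Y,y}-n\leq i\leq0.
\]

Suppose that $\Psi C\neq0$, and let $Z$ be a component of its support. By Step 2 we have $Z\neq Y$, so Lemma \ref{lemma-depth} gives a closed point $y\in Z$ with $\depth\cO_{Y,y}>\dim Z$. Lemma \ref{lemma-amplitude} then yields
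\[
\codim Z\leq n-\depth\cO_{Y,y}<n-\dim Z=\codim Z,
\]
which is absurd. So $\Psi C=0$. Now \eqref{eqn-count} says that for every closed point $y$ the cohomology of $P_y$ has length one and lies in degree zero.

\medskip
\emph{Step 4: The unit $M\to\Phi\Psi M$ is an isomorphism for every $M\in D(A)$.}

By adjunction, $\RHom_A(C,B)\simeq\RHom_Y(\Psi C,\cE^\vee)=0$. By Lemma \ref{lemma-duality}(i), the map $B\to C$ in \eqref{eqn-triangle} is then zero. So $C[-1]$ is a direct summand of $A$. But $C_f=0$ and $A$ has no $f$-torsion, so $C=0$. This proves the claim for $M=A$. Every object of $D(A)$ is obtained from $A$ by shifts, cones and direct summands, so the claim holds in general.

\medskip
\emph{Step 5: The counit $\Psi\Phi K\to K$ is an isomorphism for every $K\in D(Y)$.}

Let $K'$ be its cone. The map $\Phi\Psi\Phi K\to\Phi K$ is a left inverse of the unit of $\Phi K$, which is invertible by Step 4. So $\Phi K'=0$. By Step 3 and \eqref{eqn-fibre},
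\[
K'|_y\simeq\RG(Y,P_y\otimes K')\simeq(\Psi\Phi K')|_y=0
\]
for every closed point $y$. Nakayama's lemma, applied to the top cohomology sheaf of $K'$, gives $K'=0$.

Thus $\Phi$ and $\Psi$ are mutually inverse equivalences.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-tilting}]
By Step 3 the residue field at each closed point of $Y$ has a finite free resolution, so $Y$ is smooth. The assertion about $\cE$ is the vanishing of $C$.
\end{proof}

\begin{remark}
One could read ``birational'' as asking only for an isomorphism between dense open subsets, so that $Y$ may have embedded components. Theorem \ref{thm-main} still covers every case in which its conclusion is true. Indeed, if $\Phi$ is an equivalence, then $\Ext^i_Y(\mathbf{k}(y),\mathbf{k}(y))\simeq\Ext_A^i(E_y,E_y)=0$ for $i>n$, so $Y$ is regular and in particular reduced. The other hypotheses do not exclude embedded components. Take $n=1$, $G$ trivial and $Y=\Spec\CC[x,\epsilon]/(x\epsilon,\epsilon^2)$, and let $\cF$ be the structure sheaf of the graph of $x\colon Y\to\CC$. Then $\pi$ is finite and is an isomorphism away from the origin, and every $N_k$ is empty. But $Y$ is not reduced, so $\Phi$ is not an equivalence.
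\end{remark}

\end{document}
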